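\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof for Card Guessing with Partial Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A player guesses, one at a time, the cards of a shuffled deck having $n$ types and $m$ cards of each type, and learns after each guess only whether it was right. Diaconis, Graham, He, and Spiro proved that for large $n$ the best expected score is $m+O(m^{3/4}\log^{1/4}m)$, and Nie reduced the error term to $500\sqrt m$.

We give a short, self-contained proof that the expected score is at most $m+3\sqrt m+5$ once $n\ge 6\sqrt m+6$. It consists of one swap of two cards, one union bound, and one telescoping sum of squares. The same method shows that for $n\ge m$ every strategy scores at least $m-4\sqrt m$ in expectation, improving a recent bound of Luo.
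\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. A \emph{deck} is a word $\pi$ of length $mn$ which uses each \emph{type} $i\in[n]$ exactly $m$ times. In the \emph{partial feedback model}, $\pi$ is chosen uniformly at random and hidden from a guesser. For $t=1,\ldots,mn$ the guesser names a type, and is then told whether or not it equals $\pi_t$. The \emph{score} is the number of correct guesses. We denote by $\cP^+_{m,n}$ and $\cP^-_{m,n}$ the largest and smallest expected score of a strategy. Naming the same type every time scores exactly $m$, so
\[
\cP^-_{m,n}\le m\le \cP^+_{m,n}.
\]

Games of this kind arose in the study of selection bias in clinical trials~\cite{BH} and of experiments on extrasensory perception~\cite{D}. Diaconis and Graham~\cite{DG} solved the case $m=1$, and asked whether $\cP^+_{2,n}$ is bounded in $n$. The following theorem answered their question for every $m$. All logarithms are natural.

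\begin{thm}[{\cite[Theorem 1.3]{DGHS}}]\label{thm:old}
For $m\ge2$ and $n$ large enough in terms of $m$,
\[
\cP^+_{m,n}=m+O(m^{3/4}\log^{1/4}m).
\]
\end{thm}

The proof in~\cite{DGHS} starts from a pointwise bound on the chance that a guess is correct and a weak tail bound on the score. It then sorts the guesses into three regimes, two of which need their own concentration arguments. Nie~\cite{N} found a shorter route to the stronger estimate $\cP^+_{m,n}\le m+500\sqrt m$ for $n\ge1200\sqrt m$. This is the simplest earlier proof that we know of, and the closest to ours. It quotes the two preliminary bounds from~\cite{DGHS}, couples the game to an auxiliary process in which the pointwise bound becomes an equality, and applies optional stopping to a piecewise quadratic supermartingale, treating two regimes of guesses separately.

Our main result contains both of these estimates.

\begin{thm}\label{thm:main}
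For all $m\ge1$ and $n\ge7$,
\[
m\le\cP^+_{m,n}\le\frac{n}{n-6}\,(\sqrt m+1)^2+2^{-6m}.
\]
In particular, $m\le \cP^+_{m,n}\le m+3\sqrt m+5$ whenever $n\ge6\sqrt m+6$.
\end{thm}

The proof quotes no earlier result. It needs no coupling, no concentration inequality, and no division into regimes.

The method applies to a guesser who wants a low score as well. It was conjectured in~\cite{DGHS} that $\cP^-_{m,n}\sim m$ when $n$ is large in terms of $m$. Luo~\cite{L} recently confirmed this by showing $\cP^-_{m,n}\ge m-3m^{3/4}$ for $n\ge m$, and also proved that $\cP^+_{m,n}<(e-1)m$ for all $m,n$. We sharpen the first of these bounds.

\begin{thm}\label{thm:min}
For all $m,n\ge1$,
\[
\cP^-_{m,n}\ge m-2\sqrt m-\frac{m(1+\log n)}{n}.
\]
In particular, $\cP^-_{m,n}\ge m-4\sqrt m$ whenever $n\ge m$.
\end{thm}

The order $\sqrt m$ is correct in both theorems: Diaconis, Graham, and Spiro~\cite[Theorem 1]{DGS} showed that $\cP^+_{m,n}-m$ and $m-\cP^-_{m,n}$ are both at least $\sqrt m/40$ for $n\ge8m$.

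Several ideas in our argument come from elsewhere. The pointwise bound is~\cite[Lemma 3.1]{DGHS}. We reprove it with a single swap, a device which Luo~\cite{L} uses for the reverse inequality. Attaching a quadratic potential to each card type is an idea of Nie~\cite{N}. Our potential, the square of a positive part, is familiar from Blackwell's approachability theorem and from regret matching~\cite{B,HM}. What we add is the union bound of Lemma~\ref{lem:weak}, and a head start of $\sqrt m$ inside the potential which lets it use the one-sided pointwise bound directly. The head start was suggested by Shepp's urn~\cite{S}, which is not worth drawing from once its losing balls outnumber its winning balls by a suitable multiple of the square root of their number.

\textbf{Organization}. Section~\ref{sec:max} contains the whole proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:old}. Section~\ref{sec:min} proves Theorem~\ref{thm:min}. In Section~\ref{sec:concluding} we discuss small values of $n$.

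\section{The Maximum Score}\label{sec:max}

\subsection{Definitions and Outline}

Let $N=mn$ and $x^+=\max(x,0)$. A randomized strategy is a mixture of deterministic ones, so we fix a deterministic strategy. Let $g_t$ be its $t$-th guess, and let $y_t$ be the indicator of the event $\pi_t=g_t$. The \emph{history} $H_t=(y_1,\ldots,y_t)$ determines $g_1,\ldots,g_{t+1}$. Put $Y_t=y_1+\cdots+y_t$, so that $Y=Y_N$ is the score, and define
\begin{gather*}
a_t=|\{s<t:g_s=g_t\}|,\qquad b_t=|\{s<t:g_s=g_t,\ y_s=1\}|,\\
p_t=\Pr[y_t=1\mid H_{t-1}].
\end{gather*}
That is, the type named at time $t$ has been tried $a_t$ times before, with $b_t\le m$ successes. All three quantities are determined by $H_{t-1}$.

We use three lemmas. The first is the pointwise bound of~\cite{DGHS}.

\begin{lem}\label{lem:pointwise}
For every $t$ we have $(N-Y_{t-1}-a_t)\,p_t\le m-b_t$.
\end{lem}

The second will allow us to replace $Y_{t-1}$ in this bound by $6m$.

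\begin{lem}\label{lem:weak}
For every integer $k\ge1$ we have $\Pr[Y\ge k]\le m^k/k!$.
\end{lem}

For the third, picture an account for each type, opened with a balance of $K$. At time $t$ an amount $d_t$ of either sign is paid into the account of $g_t$. If guessing a type with a positive balance is never a favorable bet, then the expected profit is small, no matter how many accounts there are.

\begin{lem}\label{lem:potential}
Let $K>0$. For $1\le t\le N$ let $d_t$ be a real-valued function of $H_t$, and let
\[
x_t=K+\sum_{s<t,\ g_s=g_t}d_s
\]
be the balance of $g_t$ just before time $t$. If $\E[d_t\mid H_{t-1}]\le0$ whenever $x_t>0$, then
\[
2K\,\E\Big[\sum_t d_t\Big]\le\E\Big[\sum_t d_t^2\Big].
\]
\end{lem}

To deduce the theorem we take $K=\sqrt m$, pay $1$ for each correct guess, and charge a fee of about $(m+K)/N$ for every guess. With this fee, the hypothesis of Lemma~\ref{lem:potential} is a rearrangement of Lemma~\ref{lem:pointwise}.

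\subsection{Swapping Two Cards}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
Condition on $H_{t-1}$ and let $i=g_t$. Then $\pi$ is uniform among the \emph{consistent} decks, namely those in which, for each $s<t$, we have $\pi_s=g_s$ if $y_s=1$ and $\pi_s\ne g_s$ if $y_s=0$.

Let $U$ consist of all positions $s\ge t$, together with those $s<t$ at which a type other than $i$ was guessed incorrectly. Then $|U|=N-Y_{t-1}-a_t+b_t$. Every consistent deck has exactly $b_t$ copies of $i$ outside $U$, so
\begin{equation}\label{eq:count}
\sum_{s\in U}\Pr[\pi_s=i\mid H_{t-1}]=m-b_t.
\end{equation}
A position $s\in U$ is allowed to hold $i$, and position $t$ is allowed to hold anything. Hence swapping the cards at $s$ and $t$ maps the consistent decks with $\pi_t=i$ injectively to consistent decks with $\pi_s=i$. Each term of~\eqref{eq:count} is therefore at least $p_t$, which gives $|U|\,p_t\le m-b_t$.
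\end{proof}

\subsection{A Union Bound on the Score}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
We may assume $k\le N$. Fix times $t_1<\cdots<t_k$, and consider the event that these are the times of the first $k$ correct guesses. This event specifies the history up to time $t_k$, and so it specifies the guesses $g_{t_1},\ldots,g_{t_k}$. It thus forces $k$ given positions of $\pi$ to hold $k$ given values, which has probability at most
\[
\frac mN\cdot\frac m{N-1}\cdots\frac m{N-k+1}.
\]
Summing over the $\binom Nk$ choices of times gives $m^k/k!$.
\end{proof}

\subsection{The Potential Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
We follow the sum, over all types, of the squared positive part of the balance. At time $t$ just one balance changes, from $x_t$ to $x_t+d_t$, and
\[
\big((x_t+d_t)^+\big)^2\le(x_t^++d_t)^2=(x_t^+)^2+2x_t^+d_t+d_t^2.
\]
Let $B_i$ be the final balance of type $i$. Since $(B_i^+-K)^2\ge0$, we have $(B_i^+)^2-K^2\ge2K(B_i^+-K)\ge 2K(B_i-K)$. Telescoping now gives
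\[
2K\sum_t d_t=\sum_i2K(B_i-K)\le\sum_i\big((B_i^+)^2-K^2\big)\le\sum_t\big(2x_t^+d_t+d_t^2\big).
\]
Take expectations. As $x_t$ is determined by $H_{t-1}$, the hypothesis implies $\E[x_t^+d_t]\le0$.
\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pay only for the first $6m$ correct guesses. Let $z_t=y_t$ if $Y_{t-1}<6m$ and $z_t=0$ otherwise, so that $Z=\sum_tz_t$ equals $\min(Y,6m)$. By Lemma~\ref{lem:weak} and $k!\ge(k/e)^k$,
\begin{equation}\label{eq:tail}
\E[Y-Z]=\sum_{k>6m}\Pr[Y\ge k]\le\sum_{k>6m}(e/6)^k\le2^{-6m}.
\end{equation}

To bound $\E[Z]$ we apply Lemma~\ref{lem:potential} with
\[
K=\sqrt m,\qquad\theta=\frac{m+K}{N-6m},\qquad d_t=z_t-\theta.
\]
Let us check its hypothesis. If $Y_{t-1}\ge6m$, then $d_t=-\theta<0$. Otherwise $z_s=y_s$ for all $s\le t$, so
\[
x_t=K+b_t-\theta a_t=(N-6m-a_t)\,\theta-(m-b_t).
\]
If this is positive, then $N-6m-a_t>0$, and Lemma~\ref{lem:pointwise} yields
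\[
(N-6m-a_t)\,p_t\le m-b_t<(N-6m-a_t)\,\theta.
\]
Hence $\E[d_t\mid H_{t-1}]=p_t-\theta<0$, as required.

Write $D=\E[\sum_td_t]=\E[Z]-\theta N$. Since $z_t^2=z_t$, we have $d_t^2=(1-2\theta)d_t+\theta-\theta^2$, so Lemma~\ref{lem:potential} gives $(2K-1+2\theta)D\le\theta N$. The coefficient of $D$ is at least $K$, because $K\ge1$. Therefore $D\le\theta N/K$, and
\[
\E[Z]\le\theta N\Big(1+\frac1K\Big)=\frac n{n-6}\,(\sqrt m+1)^2.
\]
Adding~\eqref{eq:tail} proves the upper bound, and the lower bound comes from always naming one type. Finally, if $n\ge6\sqrt m+6$ then $n/(n-6)\le1+1/\sqrt m$, and $(1+1/\sqrt m)(\sqrt m+1)^2\le m+3\sqrt m+4$.
\end{proof}

\section{The Minimum Score}\label{sec:min}

We keep the notation of Section~\ref{sec:max}, and set
\[
\rho_t=\Big(1-\frac m{N-t+1}\Big)^+.
\]
The following reverse form of Lemma~\ref{lem:pointwise} is due to Luo~\cite{L}. We include the proof, which is also Luo's.

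\begin{lem}\label{lem:reverse}
For every $t$ we have $(N-a_t)\,p_t\ge\rho_t\,(m-b_t)$.
\end{lem}

\begin{proof}
Let $i$ and $U$ be as in the proof of Lemma~\ref{lem:pointwise}, with all probabilities conditioned on $H_{t-1}$. In view of~\eqref{eq:count} and $|U|\le N-a_t$, it is enough to show that $p_t\ge\rho_t\Pr[\pi_s=i]$ for each $s\in U$. For $s\ge t$ this holds because $\Pr[\pi_s=i]=p_t$.

Suppose $s<t$ and $\Pr[\pi_s=i]>0$. Swapping positions $s$ and $t$ maps the consistent decks with $\pi_s=i$ and $\pi_t\ne g_s$ injectively to consistent decks with $\pi_t=i$. Given $\pi_s=i$, the last $N-t+1$ cards are exchangeable and at most $m$ of them equal $g_s$. Thus $\Pr[\pi_t\ne g_s\mid\pi_s=i]\ge\rho_t$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Take a strategy attaining $\cP^-_{m,n}$, so that $\E[Y]\le m$. This time we use Lemma~\ref{lem:potential} with
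\[
K=\sqrt m,\qquad\theta=\frac{m-K}N,\qquad d_t=\theta\rho_t-y_t.
\]
Since $\theta\ge0$ and $\rho_s\le1$ for all $s$,
\[
x_t\le K+\theta a_t-b_t=(m-b_t)-(N-a_t)\,\theta.
\]
If $x_t>0$, then Lemma~\ref{lem:reverse} gives $p_t\ge\theta\rho_t$, so the hypothesis of Lemma~\ref{lem:potential} holds.

Let $\mu=\theta\sum_t\rho_t\le m$. Both $\theta\rho_t$ and $y_t$ lie in $[0,1]$, so $d_t^2\le\theta\rho_t+y_t$, and we obtain
\[
2K(\mu-\E[Y])\le\mu+\E[Y]\le2m.
\]
Hence $\E[Y]\ge\mu-\sqrt m$. Moreover,
\[
\sum_t(1-\rho_t)=\sum_{r=1}^N\min(1,m/r)\le m(1+\log n),
\]
and $\theta\le1/n$, so $\mu\ge m-\sqrt m-m(1+\log n)/n$. This proves the first bound. The function $(1+\log n)/n$ is decreasing for $n\ge1$, so for $n\ge m$ the last error term is at most $1+\log m\le2\sqrt m$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Theorem~\ref{thm:main} is weak when $n$ is very small, but then even seeing all of the discarded cards is of little help to the guesser. Combining the two ranges removes the assumption on $n$ from Theorem~\ref{thm:old} altogether.

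\begin{cor}\label{cor:uniform}
Uniformly over all $m,n\ge1$, we have $\cP^+_{m,n}=m+O(m^{2/3})$.
\end{cor}

\begin{proof}
If $n\ge12m^{1/3}$, then $n/(n-6)\le1+m^{-1/3}$ and we apply Theorem~\ref{thm:main}. For smaller $n$ it suffices to prove $\cP^+_{m,n}\le m+2\sqrt{mn}$.

When $r$ cards remain, let $q_i$ be the proportion of them having type $i$. Given the discarded cards, the next guess is correct with probability at most
\[
\max_iq_i\le\frac1n+\Big(\sum_i(q_i-1/n)^2\Big)^{1/2}.
\]
Each $rq_i$ is hypergeometric with mean $r/n$ and variance at most $r/n$, so the sum in parentheses has expectation at most $1/r$. By Jensen's inequality, $\E[Y]\le\sum_{r=1}^N(1/n+r^{-1/2})\le m+2\sqrt{mn}$.
\end{proof}

The exponent $2/3$ is presumably not the truth.

\begin{conj}[Nie~\cite{N}]
Uniformly over all $m,n\ge1$, we have $\cP^+_{m,n}=m+O(\sqrt m)$.
\end{conj}

Our argument does not settle this. Theorem~\ref{thm:main} has an error term of order $m/n$, which comes from the term $Y_{t-1}$ in Lemma~\ref{lem:pointwise}. That lemma accounts for the positions ruled out by correct guesses of other types, but it ignores the compensating effect of incorrect guesses of other types. A pointwise bound which captures both effects seems the natural next step.

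\end{document}
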